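\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dotprod}[2]{\langle #1 , #2 \rangle}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title{Spectrality of cylindric sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set in $\R^d$ is spectral when its $L^2$ space has an orthogonal basis
made of exponentials. By a theorem of Greenfeld and Lev, the product of an
interval and a set $\Sigma$ is spectral exactly when $\Sigma$ is. We derive
the difficult implication in a few lines, by exhibiting two functions whose
expansions in the given basis have no term in common.
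\end{abstract}

\maketitle


\section{Introduction}

\subsection{}
For $\lambda\in\R^d$ and $\Lambda\subset\R^d$ write
\[
  e_\lambda(x)=e^{2\pi i\dotprod{\lambda}{x}}, \qquad
  E(\Lambda)=\{e_\lambda : \lambda\in\Lambda\}.
\]
A bounded set $\Omega\subset\R^d$, measurable and of positive measure, is
\emph{spectral} if some system $E(\Lambda)$ is an orthogonal basis of
$L^2(\Omega)$. One then calls $\Lambda$ a \emph{spectrum} for $\Omega$.
Such a set $\Lambda$ is automatically discrete, because the inner product of
$e_\lambda$ and $e_{\lambda'}$ is a continuous function of
$\lambda-\lambda'$ which does not vanish at the origin.

Interest in this notion comes largely from Fuglede's conjecture \cite{Fug74}
that the spectral sets are the same as the translational tiles. The
conjecture fails in general, as Tao \cite{Tao04} was the first to show, while
for convex bodies it holds in every dimension by the work of Lev and
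Matolcsi \cite{LM22}.

\subsection{}
This note concerns \emph{cylindric sets}, that is, products
$\Omega=I\times\Sigma$ of an interval $I\subset\R$ and a measurable
\emph{base} $\Sigma\subset\R^{d-1}$ $(d\ge2)$, both bounded and of positive
measure. Our purpose is to give a simpler proof of the main result
of \cite{GL16}.

\begin{thm}[Greenfeld and Lev]
\label{thm:main}
Let $\Omega=I\times\Sigma$ be a cylindric set. Then $\Omega$ has a spectrum
in $\R^d$ if and only if $\Sigma$ has a spectrum in $\R^{d-1}$.
\end{thm}

The theorem was used in \cite{GL17} to handle prisms in the proof of
Fuglede's conjecture for convex polytopes in $\R^3$. Its substance is the
passage from $\Omega$ to $\Sigma$. This step must use some property of the
interval, since Somlai \cite{Som24} has constructed a spectral product set
with a non-spectral factor.

\subsection{}
We know of five earlier proofs. Each of them relies on the criterion that
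$\Lambda$ is a spectrum for $\Omega$ precisely when
\begin{equation}
\label{eq:criterion}
  \sum_{\lambda\in\Lambda}
  \big|\widehat{\mathbf{1}}_\Omega(\xi-\lambda)\big|^2=|\Omega|^2,
  \qquad \xi\in\R^d.
\end{equation}

The original proof \cite{GL16}, which builds on Iosevich and Pedersen
\cite{IP98}, alters the spectrum infinitely many times and takes a weak
limit. Kolountzakis, Lai, Lai and Li \cite{KLLL26} replaced the weak limit
by a tail estimate, and thereby extended the theorem to measures.

Kolountzakis \cite{Kol16} took another route. With $I$ of unit length, he
projected to $\R^{d-1}$ the points of the spectrum that lie in a slab of
width one. This yields orthogonal systems on $\Sigma$ of nearly optimal
density, from which he obtained a spectrum by compactness. Greenfeld and Lev
\cite[Section~4]{GL20} shortened this proof. By comparing a packing with the
tiling \eqref{eq:criterion} through a convolution, they showed that almost
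every slab projects onto a spectrum.

Most recently, Zhou \cite[Theorem~1.3]{Zho26} grouped the first coordinates
of the spectrum into cosets of $\Z$, and proved that any choice of one fiber
over each coset produces a spectrum for the base. The proof takes the
supremum of the Bessel sums of the fibers over each coset, bounds the total
of these suprema by a selection argument, and then uses \eqref{eq:criterion}
to force equality in a chain of inequalities. This proof and the one in
\cite{GL20} are the simplest known to us.

\subsection{}
The proof below dispenses with the criterion \eqref{eq:criterion}, and it
involves no estimates and no modification of the spectrum. The idea is to
take a point $(u,v)$ of the spectrum and replace $u$ by its fractional part
$t$. The exponential $e_{(t,v)}$ need not belong to the basis, but it is
orthogonal to every basis element whose frequency has first coordinate other
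than $t$. Hence it is spanned by frequencies from the slab
$[0,1)\times\R^{d-1}$, and this makes the projection of the slab complete.

Our contribution is this argument for completeness. The projection of a slab
is taken from \cite{Kol16}, and the statement we prove about it
(Lemma~\ref{lem:slab}) is a case of Zhou's theorem. Testing completeness
against a product function is a standard device, used in
\cite[Lemma~5.5]{GL16} for spectra contained in $\Z\times\R^{d-1}$; see also
\cite{JP99}. There is also a finite-dimensional precedent in Wallach's
description of the orthonormal bases of product vectors in
$\mathbb{C}^2\otimes\mathbb{C}^n$ \cite[Section~3]{Wal02}, which he obtained
by induction and counting dimensions. None of these results is assumed in
what follows.


\section{Orthogonality in a cylinder}

An invertible affine change of the first variable multiplies all inner
products by one constant, and turns exponentials into unimodular multiples
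of exponentials. It therefore preserves spectrality, and from now on we take
$\Omega=I\times\Sigma$ with $I=[0,1]$.

For $g\in L^2(I)$ and $f\in L^2(\Sigma)$ let $(g\otimes f)(x,y)=g(x)f(y)$.
Frequencies will be written as pairs $(u,v)\in\R\times\R^{d-1}$, so that
$e_{(u,v)}=e_u\otimes e_v$. By Fubini's theorem,
\begin{equation}
\label{eq:product}
  \dotprod{g\otimes f}{g'\otimes f'}_{L^2(\Omega)}
  =\dotprod{g}{g'}_{L^2(I)}\,\dotprod{f}{f'}_{L^2(\Sigma)}.
\end{equation}
Integrating $e_{u-u'}$ over $[0,1]$ shows that
\begin{equation}
\label{eq:interval}
  e_u\perp e_{u'} \text{ in } L^2(I)
  \quad\Longleftrightarrow\quad u-u'\in\Z\setminus\{0\}.
\end{equation}
Consequently, any two distinct points $(u,v)$, $(u',v')$ of a spectrum for
$\Omega$ satisfy
\begin{equation}
\label{eq:alternative}
  u-u'\in\Z\setminus\{0\}
  \qquad\text{or}\qquad
  e_v\perp e_{v'} \text{ in } L^2(\Sigma).
\end{equation}


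\section{A spectrum for the base}

\begin{lem}
\label{lem:slab}
If $\Lambda$ is a spectrum for $\Omega$, then
\[
  \Gamma:=\{v\in\R^{d-1} : (u,v)\in\Lambda \text{ for some } u\in[0,1)\}
\]
is a spectrum for $\Sigma$.
\end{lem}

\begin{proof}
Two numbers in $[0,1)$ cannot differ by a non-zero integer, so $E(\Gamma)$
is orthogonal in $L^2(\Sigma)$ by \eqref{eq:alternative}.

To prove completeness, let $f\in L^2(\Sigma)$ be orthogonal to $E(\Gamma)$.
Take any $(u,v)\in\Lambda$, let $t\in[0,1)$ be the fractional part of $u$,
and put
\[
  F:=e_t\otimes f, \qquad G:=e_t\otimes e_v.
\]
Every element $e_{u'}\otimes e_{v'}$ of $E(\Lambda)$ is orthogonal to $F$ or
to $G$. Indeed, by \eqref{eq:product}:
\begin{enumerate}
\addtolength{\itemsep}{3pt}
\item If $u'=t$, it is orthogonal to $F$, because then $v'\in\Gamma$.
\item If $u'-t\in\Z\setminus\{0\}$, it is orthogonal to both, because of
  \eqref{eq:interval}.
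\item If $u'-t\notin\Z$, it is orthogonal to $G$, because then
  $u'-u\notin\Z$ and \eqref{eq:alternative} gives $e_{v'}\perp e_v$.
\end{enumerate}
Thus no element of the orthogonal basis $E(\Lambda)$ occurs in the
expansions of both $F$ and $G$, and so
\[
  0=\dotprod{F}{G}_{L^2(\Omega)}=\dotprod{f}{e_v}_{L^2(\Sigma)}.
\]
Since $(u,v)\in\Lambda$ was arbitrary, \eqref{eq:product} shows that
$1\otimes f$ is orthogonal to all of $E(\Lambda)$. Hence $f=0$.
\end{proof}


\section{Conclusion of Theorem \ref{thm:main}}

Lemma~\ref{lem:slab} gives the ``only if'' part. The other direction is well
known, and we recall the argument. Let $\Gamma$ be any spectrum for
$\Sigma$. The system $E(\Z\times\Gamma)$ is orthogonal in $L^2(\Omega)$ by
\eqref{eq:product} and \eqref{eq:interval}. If $H\in L^2(\Omega)$ is
orthogonal to this system, then for each $k\in\Z$ the function
\[
  H_k(y):=\int_0^1 H(x,y)\,e^{-2\pi ikx}\,dx
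\]
lies in $L^2(\Sigma)$ and is orthogonal to $E(\Gamma)$, so it vanishes a.e.
For almost every $y\in\Sigma$, therefore, all the Fourier coefficients of
$H(\cdot,y)$ are zero. It follows that $H=0$, and $\Z\times\Gamma$ is a
spectrum for $\Omega$. \qed


\section{Remarks}

\subsection{}
The proof of Lemma~\ref{lem:slab} uses the interval only through
\eqref{eq:interval}, and so it also covers the extension to measures found
in \cite{KLLL26, Zho26}. Namely, let $\mu$ and $\nu$ be Borel probability
measures on $\R^n$ and $\R^m$, and suppose that the zeros of $\widehat\mu$
together with the origin form a subgroup $T$ of $\R^n$. Let $W\subset\R^n$
contain exactly one point from each coset of $T$. If $E(\Lambda)$ is an
orthogonal basis of $L^2(\mu\times\nu)$, then
\[
  \{e_v : (u,v)\in\Lambda \text{ for some } u\in W\}
\]
is an orthogonal basis of $L^2(\nu)$. To see this, read $T$ for $\Z$ and $W$
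for $[0,1)$ in the proof, and let $t$ be the point of $W$ in the coset $u+T$.

The group property is needed in case (iii). The methods of
\cite{Kol16, GL20} do not require it, and they apply to further factors,
such as a union of two intervals or a convex polygon.

\subsection{}
Greenfeld and Lev also proved that $I\times\Sigma$ tiles by translations
exactly when $\Sigma$ does \cite[Theorem~1.2]{GL16}. For this companion
result a very short proof is already available, due to Kolountzakis
\cite[Section~1.2]{Kol16}. Suppose that
\[
  \sum_{(u,v)\in\Lambda}\mathbf{1}_I(x-u)\,\mathbf{1}_\Sigma(y-v)=1
  \quad\text{for a.e.\ } (x,y),
\]
and use Fubini's theorem to fix an $x$ for which this holds for a.e.\ $y$.
Then the sets $\Sigma+v$, where $(u,v)\in\Lambda$ and $u\in x-I$, tile
$\R^{d-1}$. In the other direction, a tiling by $\Sigma$ along $\Gamma$
gives a tiling by $[0,1]\times\Sigma$ along $\Z\times\Gamma$. So for spectra
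and for tilings alike, one passes from the cylinder to its base by
projecting a single slab.


\end{document}
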